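\documentclass{article}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{fact}[lem]{Fact}
\newtheorem{cor}[lem]{Corollary}

\newtheorem*{theorem}{Main Theorem}
\newtheorem*{definition}{Definition}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\o}{^\circ}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{$N_\circ^\circ$}

\title{A short proof of the Deloro--Jaligot dichotomy for groups of finite Morley rank with solvable local subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in a group of finite Morley rank with solvable local subgroups, a $p$-torus of Pr\"ufer rank at least $3$ lies in a unique Borel subgroup. This gives a short proof of the dichotomy of Deloro and Jaligot between $p$-strong embedding and Pr\"ufer $p$-rank $2$, with no unipotence theory, Carter subgroups or signalizer functors.
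\end{abstract}

\section{Introduction}

A simple algebraic group of Lie rank at least $2$ has a nonsolvable proper parabolic subgroup. So if the normalizers of its nontrivial connected abelian subgroups are all solvable, its Lie rank is $1$. The Cherlin--Zilber conjecture predicts the same behaviour for groups of finite Morley rank, where the hypothesis reads as follows.

\begin{definition}
A group of finite Morley rank is {\em $*$-locally$_\circ\o$ solvable}, or an {\em \NN-group}, if $N\o(A)$ is solvable whenever $A\neq 1$ is a definable connected abelian subgroup.
\end{definition}

The first name is that of \cite{DJ13} and the second that of \cite{DJ16}.

The substitute for the Lie rank is found in torsion. For a prime $p$, a {\em $p$-torus} is a divisible abelian $p$-subgroup. It is a product of finitely many copies of $\Z_{p^\infty}$ \cite{BP90}, and their number is its {\em Pr\"ufer rank}. Maximal $p$-tori are conjugate \cite{Che05}, and their common Pr\"ufer rank is the {\em Pr\"ufer $p$-rank} of the ambient group.

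We write $\Omega_1(S)$ for the subgroup of a $p$-torus $S$ generated by its elements of order $p$. An element $x$ is {\em exceptional} if $C\o(x)$ is nonsolvable. A {\em Borel} subgroup is a maximal definable connected solvable subgroup. A definable subgroup $M$ of $G$ is {\em $p$-strongly embedded} if $M$ has a nontrivial $p$-element, while $M\cap M^g$ has none for $g\in G\setminus M$. The result we reprove is due to Deloro and Jaligot \cite{DJ13}.

\begin{theorem}
Let $G$ be a connected nonsolvable \NN-group of Pr\"ufer $p$-rank at least $2$, and $S$ a maximal $p$-torus of $G$. Suppose that the proper definable connected subgroups of $G$ containing $S$ are solvable, and that $S$ has no exceptional element of order $p$. Put
$$B=\<C\o(s)~|~s\in \Omega_1(S)\setminus\{1\}\>.$$
\begin{itemize}
\item[$(1)$]
If $B<G$, then $B$ is a Borel subgroup of $G$. If moreover $S$ is a Sylow $p$-subgroup of $N_{N(B)}(S)$, then $N(B)$ is $p$-strongly embedded in $G$.
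\item[$(2)$]
If $B=G$, then $S$, and hence $G$, has Pr\"ufer $p$-rank $2$.
\end{itemize}
\end{theorem}

The dichotomy originates in the work of Cherlin and Jaligot \cite{CJ04} on tame minimal simple groups, for $p=2$. For that prime it is one step towards bounding the Pr\"ufer rank outright; see \cite{BCJ07} and \cite{DJ16}. For arbitrary $p$ the only proofs we know are those of \cite{DJ13}, an earlier form of which is in the preprint \cite{DJ08}. There the difficulty is clause $(2)$. One eliminates $p$-unipotent subgroups by means of the Uniqueness Theorem of \cite{DJ08}, and selects a maximal parameter in Burdges' graded unipotence theory \cite{Bur04}. One then concludes either with the nilpotent signalizer functor theorem or with a second uniqueness theorem, for unipotent subgroups invariant under an elementary abelian $p$-group.

We deduce clause $(2)$ from a different statement, Theorem \ref{Uniqueness}: {\em in an \NN-group, a $p$-torus of Pr\"ufer rank at least $3$ lies in a unique Borel subgroup}. The idea is as follows. Suppose two Borel subgroups contain the torus, and let $I$ be their connected intersection. Within each of them, $I$ can be enlarged by elements centralizing a subtorus of corank at most $1$. In Pr\"ufer rank at least $3$ the two subtori share a nontrivial subtorus $R$. Both enlargements then normalize the normal closure of $R$ in $I$, so they lie in a common Borel subgroup. This is impossible if $I$ was chosen of maximal rank. The enlargement step, Lemma \ref{Step}, also yields clause $(1)$. Beyond the basic theory, we use only Zilber's field theorem and two textbook results on solvable groups: nilpotence of the derived subgroup in the connected case, and Sylow theory.

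Several of the ideas are borrowed. Theorem \ref{Uniqueness} is an analogue of the Feit--Thompson uniqueness theorem for subgroups of rank $3$ \cite{Ben70}. Taking a maximal intersection and passing to a normalizer is the usual scheme for such results, used in finite Morley rank in \cite{CJ04}, \cite{Bur07} and \cite{DJ08}. Lemma \ref{Field} is standard, and so is the use of a Frattini argument to lift centralizers. Corollary \ref{Generation} is known, see \cite[\S2.4]{DJ13} and \cite[Theorem 2.1]{BC08}, and is reproved here. The end of the proof of clause $(1)$ is the ``black hole'' argument of \cite[Lemma 7.3]{CJ04} and \cite[\S3.1]{DJ13}. What we believe to be new is the choice of the subgroup to be normalized: the normal closure of a subtorus, in place of a unipotent subgroup.

The tools are gathered in \S\ref{S:Preliminaries} and the Main Theorem is proved in \S\ref{S:Proof}. In \S\ref{S:Final} we note that one of its hypotheses can be dropped in Pr\"ufer rank at least $3$.

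\section{Preliminaries}\label{S:Preliminaries}

Our reference is \cite{BN94}, and $p$ is a fixed prime. We write $d(X)$ for the smallest definable subgroup containing a set $X$. We use freely that a connected group acting definably on a finite set acts trivially. We also use the corollaries of Zilber's indecomposability theorem \cite[\S5.4]{BN94}: a subgroup generated by definable connected subgroups is definable and connected, and so is $[H,X]$ for $H$ a definable connected subgroup and $X$ any subset.

In an \NN-group, {\em $N\o(X)$ is solvable for every infinite definable solvable subgroup $X$}. Indeed, $N(X)$ normalizes the last nontrivial term of the derived series of $X\o$, which is definable, connected and abelian.

\subsection{Solvable groups and fields}

\begin{fact}\label{FactNilpotent}
{\bf \cite[Corollary 9.9]{BN94}}
The derived subgroup of a connected solvable group of finite Morley rank is nilpotent.
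\end{fact}

\begin{fact}\label{FactZilber}
{\bf (Zilber; \cite[Theorem 9.1]{BN94})}
Let $V\rtimes A$ be a group of finite Morley rank, with $V$ and $A$ infinite, definable, connected and abelian. Suppose that $A$ acts faithfully and that $V$ has no proper infinite definable $A$-invariant subgroup. Then $A$ embeds in the multiplicative group of a field.
\end{fact}

\begin{lem}\label{Field}
Let $H$ be a connected solvable group of finite Morley rank, and $V$ a minimal nontrivial definable connected normal subgroup. Then $H/C_H(V)$ embeds in the multiplicative group of a field.
\end{lem}
\begin{proof}
By minimality $V'=1$. Then $VH'$ is a product of two normal nilpotent subgroups, so it is nilpotent, and $[V,H']<V$. By minimality again $[V,H']=1$. Thus $H/C_H(V)$ is connected and abelian. Either it is trivial, or Fact \ref{FactZilber} applies.
\end{proof}

\subsection{Torsion}

A subgroup or a quotient of a $p$-torus has a largest divisible subgroup, of finite index, and we assign to it the Pr\"ufer rank of that subgroup. The Pr\"ufer rank is then additive in short exact sequences. The {\em corank} of a subtorus $T$ of $S$ is the Pr\"ufer rank of $S/T$.

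\begin{fact}\label{Rigidity}
{\bf (Rigidity; see \cite[Theorem 6.16]{BN94})}
If $T$ is a $p$-torus in a group of finite Morley rank, then $d(T)$ is connected and abelian, and $N\o(d(T))$ centralizes $T$.
\end{fact}

We recall the reason. The $n$-th powers in the abelian group $d(T)$ form a definable subgroup containing $T$, so $d(T)$ is divisible. It is therefore connected, and has finitely many elements of each finite order. These are fixed by $N\o(d(T))$.

In particular, a definable subgroup containing $T$ contains it in its connected component. For instance, $T\leq C\o(t)$ for each $t\in T$.

\begin{fact}\label{Sylow}
{\bf \cite[Theorem 9.35 and Corollary 6.20]{BN94}}
In a solvable group of finite Morley rank, the Sylow $p$-subgroups are conjugate. Each of them has a subgroup of finite index which is the central product of a $p$-torus and a group of bounded exponent.
\end{fact}

This $p$-torus contains every divisible subgroup of the Sylow subgroup $P$. So it is the {\em largest $p$-torus} of $P$, and is normalized by $N(P)$.

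\subsection{Centralizers of subtori}

\begin{lem}\label{Step}
Let $H$ be a connected solvable group of finite Morley rank, $I<H$ a proper definable connected subgroup, and $S$ a $p$-torus of $I$. Then there are a definable connected subgroup $J$ with $I<J\leq H$, and a subtorus $T$ of $S$ of corank at most $1$, such that
$$J=C\o_J(T)\cdot I.$$
\end{lem}
\begin{proof}
Among the definable connected normal subgroups of $H$, choose $A$ minimal subject to $A\nleq I$, and then $A_0$ maximal subject to $A_0<A$. Thus $A_0\leq I$, and Lemma \ref{Field} applies to $V=A/A_0$ in $H/A_0$. Put
$$J=AI \qquad\mbox{and}\qquad L=C_I(V).$$
The group $J$ is definable and connected, and $I<J$. The definable subgroup $L$ is normal in $I$, and $[L,A]\leq A_0\leq L$. So $L$ is normal in $J$.

By Lemma \ref{Field}, $S/(S\cap L)$ embeds in the multiplicative group of a field, so it has Pr\"ufer rank at most $1$. Hence the largest subtorus $T$ of $S\cap L$ has corank at most $1$ in $S$.

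Let $P$ be a Sylow $p$-subgroup of $L$ containing $T$, and $P_0\geq T$ the largest $p$-torus of $P$. By Fact \ref{Sylow} and the Frattini argument,
$$J=N_J(P)\cdot L=N_J(d(P_0))\cdot L.$$
As $J$ is connected, $J=N\o_J(d(P_0))\cdot L$. The first factor lies in $C\o_J(T)$ by Fact \ref{Rigidity}, and the second lies in $I$.
\end{proof}

\begin{cor}\label{Generation}
If a connected solvable group $H$ of finite Morley rank contains a $p$-torus $S$ of Pr\"ufer rank at least $2$, then
$$H=\<C\o_H(s)~|~s\in\Omega_1(S)\setminus\{1\}\>.$$
\end{cor}
\begin{proof}
The right-hand side is a definable connected subgroup $I$ containing $S$. If $I<H$, take $J$ and $T$ as in Lemma \ref{Step}. As $T\neq 1$, it has an element $s$ of order $p$. Then $C\o_J(T)\leq C\o_H(s)\leq I$, so $J=I$, a contradiction.
\end{proof}

\section{Proof of the theorem}\label{S:Proof}

Let $G$, $S$ and $B$ be as in the Main Theorem. The subgroup $B$ is definable and connected, and it contains $S$. Corollary \ref{Generation} gives:
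$$\mbox{\em every definable connected solvable subgroup containing $S$ lies in $B$.}\leqno(*)$$

\subsection{Case $(1)$; strong embedding}\label{S:Case1}

Suppose $B<G$. Then $B$ is solvable by hypothesis, so it is a Borel subgroup by $(*)$. The definable subgroup $M=N(B)$ contains $S$, and it is proper since $M\o$ is solvable. Suppose further that $S$ is a Sylow $p$-subgroup of $N_M(S)$.

\begin{lem}\label{BlackHole}
If $x\in M$ has order $p$, then $x\in S^m$ for some $m\in M$, and $C\o(x)\leq B$.
\end{lem}
\begin{proof}
The group $B\<x\>$ is definable and solvable. Let $P$ be a Sylow $p$-subgroup of it containing $S$. By maximality, $S$ is the largest $p$-torus of $P$. So $P\leq N_M(S)$, and $P=S$ by our assumption. By Fact \ref{Sylow}, $x\in S^m$ for some $m\in B\<x\>\leq M$. The definition of $B$ now gives $C\o(x)\leq B^m=B$.
\end{proof}

Let $g\in G$ be such that $M\cap M^g$ has a nontrivial $p$-element, and so an element $x$ of order $p$. Lemma \ref{BlackHole}, applied to $x$ and to $x^{g^{-1}}$, gives $m\in M$ with
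$$S^m\leq C\o(x)\leq B^g.$$
Thus the Borel subgroup $B^{gm^{-1}}$ contains $S$, and it equals $B$ by $(*)$. Hence $g\in M$. This shows that $M$ is $p$-strongly embedded, and clause $(1)$ is proved.

\subsection{A uniqueness theorem for $p$-tori}

The next result does not use the hypotheses of the Main Theorem, and the torus need not be maximal.

\begin{theo}\label{Uniqueness}
In an \NN-group, a $p$-torus $S$ of Pr\"ufer rank at least $3$ is contained in a unique Borel subgroup.
\end{theo}
\begin{proof}
As $d(S)$ is connected and abelian, some Borel subgroup contains $S$. Suppose that there are several, and choose two distinct ones, $B_1$ and $B_2$, for which $I=(B_1\cap B_2)\o$ has maximal Morley rank. Then $S\leq I<B_i$ for $i=1,2$. Lemma \ref{Step} provides definable connected subgroups $J_i$, and subtori $T_i$ of corank at most $1$ in $S$, with
$$I<J_i\leq B_i\qquad\mbox{and}\qquad J_i=C\o_{J_i}(T_i)\cdot I.$$
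Since $S/(T_1\cap T_2)$ embeds in $S/T_1\times S/T_2$, it has Pr\"ufer rank at most $2$. So $T_1\cap T_2$ contains a nontrivial $p$-torus $R$.

Consider the set $R^I=\{r^x~|~r\in R,\ x\in I\}$. As $C\o_{J_i}(T_i)$ centralizes $R$, the factorization of $J_i$ gives
$$R^{J_1}=R^I=R^{J_2}.$$
Hence $J_1$ and $J_2$ both normalize $X=d(R^I)$. This is an infinite definable subgroup of the solvable group $I$. So $N\o(X)$ is solvable, and lies in a Borel subgroup $B_3$.

For $i=1,2$ we now have $S\leq I<J_i\leq (B_i\cap B_3)\o$. The maximality of the rank of $I$ forces $B_1=B_3=B_2$, a contradiction.
\end{proof}

\subsection{Case $(2)$; the Pr\"ufer rank}\label{S:Case2}

Suppose that $S$ has Pr\"ufer rank at least $3$, and let $B_0$ be the unique Borel subgroup containing it. For $s\in S$ of order $p$, the group $C\o(s)$ contains $S$, and it is solvable because $s$ is not exceptional. So $C\o(s)\leq B_0$. It follows that $B\leq B_0<G$.

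Therefore, if $B=G$, the Pr\"ufer rank of $S$ is $2$. This is clause $(2)$, and the Main Theorem is proved.
\qed

\section{Afterword}\label{S:Final}

The hypothesis on proper subgroups containing $S$ was used only once, to see that $B$ is solvable in \S\ref{S:Case1}. In Pr\"ufer rank at least $3$, \S\ref{S:Case2} shows this without the hypothesis. So we have also proved the following.

\begin{cor}
Let $G$ be a connected nonsolvable \NN-group, and $S$ a maximal $p$-torus of Pr\"ufer rank at least $3$ with no exceptional element of order $p$. Then
$$B=\<C\o(s)~|~s\in \Omega_1(S)\setminus\{1\}\>$$
is the unique Borel subgroup containing $S$. If $S$ is a Sylow $p$-subgroup of $N_{N(B)}(S)$, then $N(B)$ is $p$-strongly embedded in $G$.
\end{cor}

The variant of the dichotomy that allows exceptional elements, \cite[Corollary 4.1]{DJ13}, is obtained there by applying the Main Theorem to a section of $G$, and that deduction is unchanged. The unipotence methods of \cite{DJ13} also give information on the Borel subgroups containing $S$ when $B=G$ and the Pr\"ufer rank is $2$. That information is not part of the Main Theorem, and the present argument does not recover it.

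\end{document}
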